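# Quantum Markovian master equations: validity for all times with an error polylogarithmic in the dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** A finite quantum system coupled with strength $\lambda$ to a thermal Bose field is known to follow a Markovian master equation for all times, up to an error $C\lambda^2$. The known constants depend on the dimension and the relaxation time of the system. We show that the first dependence is at most polylogarithmic and that the second can be removed. Suppose that the coupling operator has its Bohr frequencies in a compact set on which the reservoir spectrum is positive. We construct a Lindblad semigroup whose distance from the true dynamics is at most $C\lambda^2(1+\log\|\rho_0^{-1}\|)^2$ at all times, where $\rho_0$ is the Gibbs state of the system. The constant $C$ and the allowed range of $\lambda$ depend only on the reservoir and on that compact set. For initial states of bounded Rényi divergence from $\rho_0$, the error is $O(\lambda^2)$ uniformly in time and system size. The semigroup leaves the exact reduced equilibrium state invariant.

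## 1. Introduction

A quantum system in weak contact with a heat reservoir is usually described by a Lindblad equation. Davies [2] justified this for times $t\lesssim\lambda^{-2}$, where $\lambda$ is the coupling constant. Merkli [1] lifted the restriction on time. For a fixed $N$-level system satisfying the Fermi Golden Rule Condition, he showed that the Davies semigroup stays within $C\lambda^2$ of the reduced dynamics forever.

Two questions remained open in [1]. The dependence of $C$, and of the allowed range of $\lambda$, on the system was not determined. Also, the semigroup built there to reproduce the exact final state was not shown to be accurate for coherences at times $t\approx\lambda^{-2}$. We answer the first question for a large class of couplings, and the second under the hypotheses of [1].

The gains are the following.

- The all-time error is polylogarithmic in the dimension. For $n$ qubits with a commuting local Hamiltonian and a reservoir at each site, it is $O(\lambda^2n^4)$. This holds even if relaxation takes a time exponential in $n$.
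- No level spacing, spectral gap or mixing time enters, and the system need not be irreducible.
- For a given initial state, only its Rényi divergence from equilibrium enters the bound.
- The same semigroup has the exact reduced equilibrium state as a fixed point.

There are also limitations.

- The uniform bounds require the coupling to change the system energy by a bounded amount. They do not cover general noncommuting local Hamiltonians uniformly in the volume.
- The generator is not the Davies generator. It contains all orders of $\lambda$, and only its leading part is given in closed form.
- We do not know whether the square of the logarithm is optimal.

## 2. Main results

### 2.1 The model

We consider
$$H=H_S+\sum_{j=1}^mH_{R_j}+\lambda\sum_{j=1}^mG_j\otimes\varphi_j(g).$$
Here $H_S$ and $G_j$ are hermitian $N\times N$ matrices with $\|G_j\|\le1$. The reservoirs are independent copies of the free Bose field of [1], with form factor $g$, in the equilibrium state $\omega_{R}$ at inverse temperature $\beta\in(0,\infty)$. They are realized in the Araki–Woods representation. The case $m=1$ is the model of [1].

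The dynamical map $V_t$ sends a density matrix $\mu$ to the system state at time $t$, for the initial condition $\mu\otimes\omega_R$. Let $\rho_0=e^{-\beta H_S}/{\rm tr}\,e^{-\beta H_S}$. Let $\rho_\lambda$ be the restriction to the system of the coupled equilibrium state, also called the mean force Gibbs state. We put
$$\Pi\mu={\rm tr}(\mu)\rho_\lambda,\qquad \ell=1+\log\|\rho_0^{-1}\|.$$
Note that $\ell\le1+\log N+\beta(E_{\max}-E_{\min})$, where $E_{\max}$ and $E_{\min}$ are the extreme eigenvalues of $H_S$.

We write $\delta=[H_S,\cdot\,]$, $\mathcal L_S=-i\delta$ and $W(s)=e^{is\delta}W$. The Bohr components of $W=\sum_\omega W^{\omega}$ satisfy $\delta W^\omega=\omega W^\omega$. The operator, trace, Hilbert–Schmidt and diamond norms are $\|\cdot\|$, $\|\cdot\|_1$, $\|\cdot\|_2$ and $\|\cdot\|_\diamond$. The dual of a map $\mathcal S$ is defined by ${\rm tr}(X\mathcal S\mu)={\rm tr}((\mathcal S^*X)\mu)$.

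Call $\mathcal S$ *admissible* if it preserves hermiticity and ${\rm tr}\,\mathcal S\mu=0$ for all $\mu$. A *Lindblad generator* is an admissible map of the form $\mu\mapsto\Psi\mu-F\mu-\mu F^*$ with $\Psi$ completely positive. Its jump operators are the Kraus operators of $\Psi$. It generates a completely positive, trace preserving (CPT) semigroup.

### 2.2 Assumptions on the reservoir and the coupling

Set
$$C_\beta(t)=\omega_R\big(\varphi(e^{i|k|t}g)\varphi(g)\big),\qquad \Gamma(\omega)=\int_0^\infty C_\beta(s)e^{-is\omega}ds,\qquad h=2\,{\rm Re}\,\Gamma\ge0 .$$

**(C)** There are $c_0,\theta>0$ such that $|C_\beta(t)|\le c_0e^{-\theta|t|}$.

**(B)** There is a compact set $\Sigma\subset\mathbb R$ such that $h>0$ on $\Sigma$, and $G_j^\omega=0$ for all $j$ and all $\omega\notin\Sigma$.

Condition (C) follows from the analyticity condition (H) of [1], and we assume it throughout. The Ohmic form factor $g(k)=|k|^{-1/2}e^{-|k|^2}$ of [1] satisfies (C) and has $h>0$ everywhere. For such a reservoir, (B) holds in the following cases.

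1. $H_S$ and $G_j$ are arbitrary, with $E_{\max}-E_{\min}\le E$. Take $\Sigma=[-E,E]$.
2. $H_S$ is a sum of commuting terms of norm at most $J$, and each $G_j$ commutes with all but $q$ of them. Take $\Sigma=[-2qJ,2qJ]$. This includes Ising models and local stabilizer codes.
3. $H_S$ is quadratic in fermions, with one-particle energies at most $J$ in modulus, and the $G_j$ are polynomials of degree at most $q$. Take $\Sigma=[-qJ,qJ]$.

**Convention.** Unless stated otherwise, positive constants $c,C$ depend only on $\beta$, $g$ and $\Sigma$. They do not depend on $N$, $m$, $H_S$, $G_j$, $\lambda$ or $t$. We take $\lambda\neq0$.

### 2.3 Result 1: Approximation for all times, with explicit dependence on the system

*Assume (B). There are $c,C$ such that for $m|\lambda|\le c$ there is a Lindblad generator $\mathcal L$ with $\mathcal L\rho_\lambda=0$ and*
$$\sup_{t\ge0}\|V_t-e^{t\mathcal L}\|_\diamond\le Cm^2\lambda^2\ell^2.\tag{2.1}$$

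In example 1 with $m=1$, the bound is $C\lambda^2(1+\log N)^2$. In examples 2 and 3 with $n$ sites and $O(n)$ terms or modes, we have $\ell=O(n)$, and the bound is $Cm^2\lambda^2n^2$. The power $\lambda^2$ is optimal (Appendix A).

### 2.4 Result 2: A bound that does not involve the dimension

*For the same $\mathcal L$ and every density matrix $\mu$,*
$$\sup_{t\ge0}\|V_t\mu-e^{t\mathcal L}\mu\|_1\le Cm^2\lambda^2\big(1+D_2(\mu)\big)^2,\qquad D_2(\mu)=\log{\rm tr}(\mu^2\rho_0^{-1}).\tag{2.2}$$

For instance, let $\mu=U\rho_0U^*$ with $U$ unitary. Then $D_2(\mu)\le\log\|\rho_0^{-1}U\rho_0\|$. For a local $U$ in example 2, this is bounded independently of the volume.

### 2.5 Result 3: Asymptotically exact CPT semigroups

*(a) Assume (B), and suppose that only scalars commute with all the $G_j(s)$. Then there is a system dependent $\gamma\in(0,1]$, independent of $\lambda$, such that the generator of Result 1 also satisfies*
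$$\|V_t-e^{t\mathcal L}\|_\diamond\le Cm^2\lambda^2e^{2\ell-c\gamma\lambda^2t}.\tag{2.3}$$

*(b) Drop (B) and fix the system. Suppose that for small $\lambda$,*
$$\|V_t-\Pi\|_\diamond\le C_0e^{-\gamma(\lambda)t}\quad(t\ge0),\qquad 0<\gamma(\lambda)\le\theta/5.\tag{2.4}$$
*Then for small $\lambda$ there is a Lindblad generator $\mathcal L$ with $\mathcal L\rho_\lambda=0$ and*
$$\|V_t-e^{t\mathcal L}\|_\diamond\le C\lambda^2(1+\lambda^2t)e^{-\gamma(\lambda)t},\tag{2.5}$$
*where now $C$ depends also on the system and on $C_0$.*

Under its analyticity and Fermi Golden Rule hypotheses, Result 1 of [1] gives (2.4) with $\gamma(\lambda)=\lambda^2\gamma_{\rm FGR}+O(\lambda^4)$. Result 3 of [1] has the prefactor $|\lambda|+\lambda^2t$, which is of order one at $t\approx\lambda^{-2}$. The right side of (2.5) is $O(\lambda^2)$ at all times.

## 3. Mechanism of the approximation

### 3.1 History

The all-time bound of [1] was extended in [3] to polynomially decaying correlations, with error $O(|\lambda|^{1/4})$, again for a fixed system. Asymptotically exact semigroups go back to [4]. A gap in that work was repaired in [1] for populations only; see also the review [5].

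Error bounds that do not involve level spacings were obtained in [6–8], but they grow with time. The equation of [9] has an exponentially small residual, but it is not of Lindblad form.

The usual way to stop the growth is to use the relaxation time of the approximating semigroup, as in [10]. In this way Ikeuchi and Mori [11] obtained time-uniform bounds whose constants depend on the gap and the dimension. They list efficient bounds for many-body systems as an open problem.

The closest work is that of Pei and Chen [12]. For a fixed system with fast relaxation, they construct a Lindblad equation with all-time error $O(\lambda^2)$. Its stationary state agrees with $\rho_\lambda$ up to $O(\lambda^4)$. It also satisfies detailed balance, which we do not claim for ours. Our second-order step is of the same kind as theirs: one jump operator per reservoir, matched to the Redfield generator at resonance.

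Several other tools are known. Diagrammatic estimates like those of Section 3.5 appear in [13], and the fixed point equation for the generator in [14]. The use of a similarity transformation to reach Lindblad form is from [6]. The generators of Lemma 5 are the KMS-symmetric ones of [15,16], and [17] controls commutators by their Dirichlet forms. The modified energy in Section 4.3 is a hypocoercivity device [18].

What is added here is control of the generator, to all orders, relative to its own dissipation. Analytic continuation then converts this control into a trace norm bound.

### 3.2 Strategy

Put $\eta=m\lambda^2$, which we always take small. We first find a generator $\mathcal M'$ whose semigroup is within $O(\eta)$ of $V_t$ for all times. It is a Lindblad generator up to terms of size $\eta^2$. We then add a noise term $\mathcal D$ of size $\eta^2$, so that $\mathcal L_z=\mathcal M'+z\mathcal D$ is a Lindblad generator for $z\ge1$.

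Duhamel's formula would bound the effect of $\mathcal D$ only by $\eta^2t$. Instead we show that $e^{t\mathcal L_z}$ is bounded in a Hilbert norm, uniformly in $t$, for complex $z$ in a disc of radius about $(m\lambda)^{-2}$. In diamond norm this is the crude bound $Ce^{2\ell}$. But on a radius of the disc the diamond norm equals one. The two-constants theorem then replaces $e^{2\ell}$ by $\ell^2$.

### 3.3 An algebra adapted to the dissipation

**Jump operators.** Let $r(\omega,\omega')=\Gamma(\omega)+\overline{\Gamma(\omega')}$, which is smooth by (C). On a neighbourhood of $\Sigma$ where $h>0$, put
$$a=\sqrt h\,e^{i\vartheta},\qquad \vartheta'={\rm Im}\,\Gamma'/h.$$
Then $|a|^2=h$ and $a'\bar a=\Gamma'$. Hence $r(\omega,\omega')-a(\omega)\overline{a(\omega')}$ vanishes to second order at $\omega=\omega'$. After inserting cutoffs, we obtain $a\in C_c^\infty(\mathbb R)$ and $b\in C_c^\infty(\mathbb R^2)$, with $b(\omega',\omega)=\overline{b(\omega,\omega')}$, such that
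$$r(\omega,\omega')=a(\omega)\overline{a(\omega')}+(\omega-\omega')^2b(\omega,\omega')\quad\text{on }\Sigma\times\Sigma.\tag{3.1}$$
We set $A_j=a(\delta)G_j$. For $f\in C_c^\infty(\mathbb R)$ we will use
$$f(\delta)W=\int\check f(s)W(s)\,ds,\qquad \check f(s)=\frac1{2\pi}\int f(\omega)e^{-is\omega}d\omega.\tag{3.2}$$

**Norms.** For a faithful state $\rho$ let $\langle X,Y\rangle_\rho={\rm tr}(\rho X^*Y)$, with norm $\|X\|_\rho$. Define
$$F(s,X)=\sum_j\|[A_j(s),X]\|_{\rho_0}^2,\qquad \mathcal N(X)^2=\int w(s)F(s,X)\,ds,\qquad w(s)=\tfrac32(1+|s|)^{-4}.$$
Let ${\rm Lip}(W)$ be the least constant such that
$$\|[W,X]\|_{\rho_0}\le{\rm Lip}(W)\,\mathcal N(X)\quad\text{for all }X,$$
and let it be $\infty$ if there is none. Put
$$p(W)=\max_{|y|\le\beta/2}\|e^{y\delta}W\|,\qquad |W|=p(W)+{\rm Lip}(W)+{\rm Lip}(W^*),$$
and let $\mathcal A=\{W:|W|<\infty\}$.

Choose an even $\chi\in C_c^\infty((-1,1))$ with $\sum_{n\in\mathbb Z}\chi(\omega-n)=1$. For $0\le\kappa\le\bar\kappa:=2\beta+1$, set
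$$W_n=\chi(\delta-n)W,\qquad |W|_\kappa=\sum_ne^{\kappa|n|}|W_n|.$$

**Lemma 1.** *$\mathcal A$ is a unital $*$-algebra, and for $W,W'\in\mathcal A$:*

*(i) $|W|\le|W|_\kappa=|W^*|_\kappa$, $\ |WW'|_\kappa\le C|W|_\kappa|W'|_\kappa$, and $|W(s)|_\kappa\le(1+|s|)^2|W|_\kappa$.*

*(ii) For smooth $f$, $\ |f(\delta)W_n|\le C\|f\|_{C^4([n-2,n+2])}|W_n|$. In particular, $|\delta W|_\kappa\le C|W|_{\kappa+1}$, and $|e^{y\delta}W|_\kappa\le C|W|_{\kappa+\beta/2}$ for $|y|\le\beta/2$.*

*(iii) For smooth $f$, $\ |f(\delta)G_j|_\kappa\le C\|f\|_{C^4(I)}$, where $I$ is a compact interval depending only on $\Sigma$.*

*Proof.* Left and right multiplication by $W$ have norm at most $p(W)$ for $\|\cdot\|_{\rho_0}$. The Leibniz rule for commutators therefore gives $|WW'|\le|W||W'|$.

The norm $\|\cdot\|_{\rho_0}$ is invariant under $X\mapsto X(s)$, and $w(u+s)\le(1+|s|)^4w(u)$. Hence $|W(s)|\le(1+|s|)^2|W|$.

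For (ii), cut $f$ off to $[n-2,n+2]$ without changing it on $[n-1,n+1]$. Then $|\check f(s)|\le C\|f\|_{C^4}(1+|s|)^{-4}$, and (3.2) applies.

The product $W_nW'_{n'}$ has components only in the windows $n''$ with $|n''-n-n'|\le2$. Thus $|W_nW'_{n'}|_\kappa\le Ce^{\kappa|n|+\kappa|n'|}|W_n||W'_{n'}|$. Summing over $n,n'$ gives the product bound. The other claims in (i) are immediate.

For (iii), (B) and (3.2) with a cutoff give $p(G_j)\le C$. Choose $f_0\in C_c^\infty$ with $f_0a=1$ on $\Sigma$. Then $G_j=\int\check f_0(s)A_j(s)\,ds$, and the Cauchy–Schwarz inequality gives
$${\rm Lip}(G_j)^2\le\int|\check f_0|^2/w\le C.$$
Only windows meeting $\Sigma$ contribute to $|G_j|_\kappa$, so (iii) follows from (ii). ∎

Let $\mathcal B$ be the algebra of maps $\mathcal S\mu=\sum_iW_i\mu W_i'$, given by finite sums with $W_i,W_i'\in\mathcal A$. Give it the norms
$$\|\mathcal S\|_\kappa=\inf\sum_i|W_i|_\kappa|W_i'|_\kappa,$$
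where the infimum is over all such representations. These norms dominate $\|\mathcal S\|_\diamond$ and are submultiplicative up to a constant. With $\mathcal S(s)=e^{-s\mathcal L_S}\mathcal Se^{s\mathcal L_S}$, Lemma 1 gives
$$\|\mathcal S(s)\|_\kappa\le(1+|s|)^4\|\mathcal S\|_\kappa,\qquad \|[\mathcal L_S,\mathcal S]\|_\kappa\le C\|\mathcal S\|_{\kappa+1}.$$
If $\mathcal S^*\mathbb 1=0$, then $\mathcal S^*X=\sum_iW_i'[X,W_i]$, so that
$$\|\mathcal S^*X\|_{\rho_0}\le\|\mathcal S\|_0\,\mathcal N(X).\tag{3.3}$$

Fix $\epsilon=\min(\theta/20,1/(4\beta))$. For $0\le s_1\le\dots\le s_n\le s$ and either common sign,
$$\|\mathcal S_1(\pm s_1)\cdots\mathcal S_n(\pm s_n)\|_\kappa\le e^{\epsilon s}\prod_iC\|\mathcal S_i\|_\kappa.\tag{3.4}$$
To see this, use $\mathcal S_1(s_1)\mathcal S_2(s_2)=\big(\mathcal S_1\,\mathcal S_2(s_2-s_1)\big)(s_1)$ repeatedly. Each time increment $u$ costs a factor $(1+u)^4\le Ce^{\epsilon u}$. The same bound holds for the reversed product, and for products in $\mathcal A$.

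### 3.4 Equilibrium states

We use the following standard facts [19,20], recalled in [1]. For every $\lambda$, the coupled equilibrium state is invariant under the dynamics. It is represented by a vector in the Araki–Woods Hilbert space, and this vector is given by a convergent Dyson series in imaginary time.

Let $\Delta^zW=\rho_\lambda^zW\rho_\lambda^{-z}$.

**Lemma 2.** *We have $\frac12\rho_0\le\rho_\lambda\le2\rho_0$. Moreover, $\rho_\lambda\propto e^{-\beta(H_S+D)}$ with $D=D^*$ and $|D|_{\bar\kappa}\le C\eta$. For real $t$ and $|x|\le\frac12$,*
$$|\Delta^{it}W|_\kappa\le Ce^{|t|}|W|_\kappa,\qquad |\Delta^xW|_\kappa\le C|W|_{\kappa+\beta/2},\tag{3.5}$$
*whenever the indices lie in $[0,\bar\kappa]$.*

*Proof.* The imaginary time series gives $\rho_\lambda\propto e^{-\beta H_S/2}(1+v)e^{-\beta H_S/2}$, with hermitian
$$v=\sum_{n\ge1}\lambda^{2n}\sum_{j_1,\dots,j_{2n}}\int_{\beta/2>y_1>\dots>y_{2n}>-\beta/2}c_{\mathbf j}(\mathbf y)\,(e^{y_1\delta}G_{j_1})\cdots(e^{y_{2n}\delta}G_{j_{2n}})\,d\mathbf y.$$
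Here $c_{\mathbf j}(\mathbf y)$ is a sum over pairings, in which a pair $i<i'$ contributes $\delta_{j_ij_{i'}}C_\beta(-\mathrm i(y_i-y_{i'}))$. For $0\le y\le\beta$ we have $0\le C_\beta(-\mathrm iy)\le C_\beta(0)$, by convexity and the KMS condition. Lemma 1 yields
$$|v|_{\bar\kappa}\le\sum_{n\ge1}\frac{(2n-1)!!}{(2n)!}(C\eta)^n\le C\eta.$$
For small $\eta$ we have $\|v\|\le\frac13$, which proves the first claim.

Let $q(\omega)=\int_{-\beta/2}^{\beta/2}e^{y\omega}dy$, and look for $D$ in the form $D=-q(\delta)^{-1}u$. Dyson's formula gives
$$e^{\beta H_S/2}e^{-\beta(H_S+D)}e^{\beta H_S/2}=1+u+\Phi(u),$$
$$\Phi(u)=\sum_{n\ge2}\int_{\beta/2>y_1>\dots>y_n>-\beta/2}\prod_{i=1}^n\big(e^{y_i\delta}q(\delta)^{-1}u\big)\,d\mathbf y.$$
Since $|q^{(k)}|\le(\beta/2)^kq$, the $C^4$ norm of $e^{y\omega}/q(\omega)$ on $[n-2,n+2]$ is at most $Ce^{yn}/q(n)$. The integral of this bound over $y$ is $C$. By Lemma 1(ii),
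$$\int_{-\beta/2}^{\beta/2}|e^{y\delta}q(\delta)^{-1}u|_{\bar\kappa}\,dy\le C|u|_{\bar\kappa}.$$
So the $n$-th term of $\Phi$ is an $n$-linear expression of norm at most $C^n$.

The map $\Phi$ preserves hermiticity. Hence $u\mapsto v-\Phi(u)$ is a contraction on the hermitian elements of a ball of radius $C\eta$. Its fixed point gives $D$. The bound on $D$ follows from Lemma 1(ii), because $1/q$ and its derivatives are bounded.

Finally, write
$$e^{y(H_S+D)}We^{-y(H_S+D)}=u_y(e^{y\delta}W)u_y^{-1},\qquad u_y=e^{y(H_S+D)}e^{-yH_S}.$$
For $y=is$, the Dyson series and (3.4) give $|u_y^{\pm1}|_\kappa\le Ce^{(\epsilon+C\eta)|s|}$. For real $|y|\le\beta/2$ and $\kappa\le\bar\kappa-\beta/2$, the Dyson series and Lemma 1(ii) give $|u_y^{\pm1}|_\kappa\le C$. This proves (3.5). ∎

### 3.5 Representation of the dynamics

The Redfield generator is
$$\mathcal R\mu=-\sum_j[G_j,B_j\mu-\mu B_j^*],\qquad B_j=\Gamma(\delta)G_j.$$

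**Proposition 3.** *There are an admissible map $\mathcal M$ and a trace preserving map $S$ such that*
$$\|\mathcal M-\mathcal L_S-\lambda^2\mathcal R\|_{\bar\kappa}\le C\eta^2,\qquad \mathcal M\rho_\lambda=0,$$
$$\|S-1\|_\diamond\le C\eta,\qquad \|V_t-e^{t\mathcal M}S\|_\diamond\le C\eta e^{-\theta t/5}.$$

*Proof.* **The memory kernel.** Expand $e^{-t\mathcal L_S}V_t$ in its Dyson series and apply Wick's theorem. Each term is a diagram, that is, a finite set of times in $[0,t]$ grouped into pairs.

A time $u$ carries one of the vertices $\mu\mapsto-i\lambda G_j(u)\mu$ and $\mu\mapsto i\lambda\mu G_j(u)$. The vertices are composed in time order. The two vertices of a pair $u<u'$ have the same $j$. The pair carries the factor $C_\beta(u'-u)$ if the earlier vertex acts on the left, and its conjugate otherwise. We associate the interval $[u,u']$ with the pair.

Let $\mathcal K(s)$ be the sum of the diagrams with first vertex at $-s$ and last vertex at $0$ whose intervals cover $[-s,0]$. This map is admissible, because the last vertex sums to a commutator.

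Differentiation in $t$ places a vertex at $t$. Split off the connected component of the union of intervals that contains $t$. This gives
$$\dot V_t=\mathcal L_SV_t+\int_0^t\mathcal K(s)e^{s\mathcal L_S}V_{t-s}\,ds.\tag{3.6}$$

By (3.4) and (C), a diagram in $\mathcal K(s)$ with intervals $I$, summed over its labels, has $\|\cdot\|_{\bar\kappa}$ norm at most
$$e^{\epsilon s}\prod_IC\eta e^{-\theta|I|}\le e^{\epsilon s-\theta s/2}\prod_IC\eta e^{-\theta|I|/2}.$$
The inequality uses $\sum|I|\ge s$. Now drop the covering condition. The endpoints $-s$ and $0$ belong either to one pair, which contributes at most $C\eta$, or to two pairs, which contribute at most $C\eta^2$. All other pairs sum to at most $e^{C\eta s}$. Therefore
$$\|\mathcal K(s)\|_{\bar\kappa}\le C\eta e^{-\theta s/3},\qquad \|\mathcal K(s)-\mathcal K_2(s)\|_{\bar\kappa}\le C\eta^2e^{-\theta s/3}.\tag{3.7}$$
Here $\mathcal K_2$ is the term with a single pair, and $\int_0^\infty\mathcal K_2(s)\,ds=\lambda^2\mathcal R$.

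**The generator.** For $\mathcal Y\in\mathcal B$ let $U_{\mathcal Y}(s)=e^{s\mathcal L_S}e^{-s(\mathcal L_S+\mathcal Y)}$. On a ball of radius $C\eta$ for $\|\cdot\|_{\bar\kappa}$, the Dyson series and (3.4) give
$$\|U_{\mathcal Y}(s)\|_{\bar\kappa}\le Ce^{(\epsilon+C\eta)s},\qquad \|U_{\mathcal Y}(s)-U_{\mathcal Y'}(s)\|_{\bar\kappa}\le Cse^{(\epsilon+C\eta)s}\|\mathcal Y-\mathcal Y'\|_{\bar\kappa}.$$
By (3.7), the map $\mathcal Y\mapsto\int_0^\infty\mathcal K(s)U_{\mathcal Y}(s)\,ds$ is a contraction on the admissible elements of such a ball. Its fixed point is $\lambda^2\mathcal R+O(\eta^2)$, since $U_0=1$.

Let $\mathcal Y$ be this fixed point and put $\mathcal M=\mathcal L_S+\mathcal Y$. With $\widetilde{\mathcal K}(s)=\mathcal K(s)e^{s\mathcal L_S}$, we have
$$\mathcal M=\mathcal L_S+\int_0^\infty\widetilde{\mathcal K}(s)e^{-s\mathcal M}ds,\qquad \|e^{s\mathcal M}\|_\diamond\le e^{C\eta|s|}.\tag{3.8}$$

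**Comparison with $V_t$.** Let $E_t=\dot V_t-\mathcal MV_t$. Then
$$V_{t-s}-e^{-s\mathcal M}V_t=-\int_0^se^{(u-s)\mathcal M}E_{t-u}\,du.$$
Together with (3.6) and (3.8), this gives
$$E_t=-\int_t^\infty\widetilde{\mathcal K}(s)e^{-s\mathcal M}ds\;V_t-\int_0^t\widetilde{\mathcal K}(s)\int_0^se^{(u-s)\mathcal M}E_{t-u}\,du\,ds.$$
Since $\|V_t\|_\diamond=1$,
$$\|E_t\|_\diamond\le C\eta e^{-\theta t/4}+C\eta\int_0^te^{-\theta u/4}\|E_{t-u}\|_\diamond\,du.$$
Gronwall's inequality yields $\|E_t\|_\diamond\le C\eta e^{-\theta t/5}$. Put $S=1+\int_0^\infty e^{-u\mathcal M}E_u\,du$, which is trace preserving. Then
$$V_t-e^{t\mathcal M}S=-\int_t^\infty e^{(t-u)\mathcal M}E_u\,du,$$
and both bounds involving $S$ follow.

**Invariance of $\rho_\lambda$.** The Araki–Woods space is $\mathbb C^N\otimes\mathbb C^N\otimes\mathcal F(\mathfrak h)$, where $\mathcal F(\mathfrak h)$ is a Fock space. The freely evolved fields are $\varphi(g_{j,t})$, with $\langle g_{j,t},g_{j',t'}\rangle=2\delta_{jj'}C_\beta(t-t')$.

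For two vectors $\Psi,\Psi'$, define $\mu_t$ by ${\rm tr}(X\mu_t)=\langle\Psi',\alpha^t_\lambda(X)\Psi\rangle$, where $\alpha^t_\lambda$ is the coupled Heisenberg dynamics. We claim that, as $t\to\infty$,
$$\mu_{t+1}-\mu_t-\int_t^{t+1}\Big(\mathcal L_S\mu_u+\int_0^u\widetilde{\mathcal K}(s)\mu_{u-s}\,ds\Big)du\longrightarrow0.\tag{3.9}$$
The left side is sesquilinear in $\Psi',\Psi$ and bounded uniformly in $t$. So it suffices to check (3.9) on a total set of vectors.

Take products of system vectors with exponential vectors $e(f)$. Here $f$ ranges over the dense subspace spanned by the $g_{j,t}$ and their orthogonal complement. Between such vectors, Wick's theorem holds with each field shifted by a scalar function. By (C), this function is $O(e^{-\theta t})$.

The expansion of $\mu_t$ thus consists of the diagrams above with additional unpaired vertices. To an unpaired vertex at time $u$ we assign the interval $[0,u]$. Diagrams in which the component of $t$ does not reach $0$ give the convolution term, as in (3.6).

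In the remaining diagrams, the intervals cover $[0,t]$. The estimate leading to (3.7) bounds their sum by $C'e^{-\theta t/2+C\eta t}$. The constant $C'$ depends on the vectors and on $m$, and includes the sum over unpaired vertices. This proves (3.9).

Apply (3.9) to the coupled equilibrium vector, for which $\mu_t=\rho_\lambda$. We get $\mathcal L_S\rho_\lambda+\int_0^\infty\widetilde{\mathcal K}(s)\rho_\lambda\,ds=0$. By (3.8),
$$\mathcal M\rho_\lambda=-\Big(\int_0^\infty\widetilde{\mathcal K}(s)\int_0^se^{-u\mathcal M}du\,ds\Big)\mathcal M\rho_\lambda.$$
The map in parentheses has norm at most $C\eta<1$. Hence $\mathcal M\rho_\lambda=0$. ∎

## 4. Derivation of the main results

### 4.1 Lindblad form to second order

For a smooth function $f(\omega,\omega')$, define
$$\mathcal J[f]\mu=\sum_j\sum_{\omega,\omega'}f(\omega,\omega')\,G_j^\omega\mu(G_j^{\omega'})^*,\qquad \mathcal G[f]\mu=\mathcal J[f]\mu-\tfrac12\{\mathcal J[f]^*\mathbb 1,\mu\}.$$
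Only the values of $f$ on $\Sigma\times\Sigma$ matter. A cutoff and (3.2) in both variables give $\|\mathcal G[f]\|_{\bar\kappa}\le C_fm$. Direct calculation shows that
$$[\mathcal L_S,\mathcal G[f]]=\mathcal G[-i(\omega-\omega')f],\qquad \mathcal R=\mathcal G[r]-i[H_{LS},\cdot\,],\tag{4.1}$$
where $H_{LS}=\frac1{2i}\sum_j(G_jB_j-B_j^*G_j)$.

**Proposition 4.** *There is an admissible $\mathcal M'$ with $\mathcal M'\rho_\lambda=0$, of the form*
$$\mathcal M'\mu=-i[H_S+H_1,\mu]+\lambda^2\sum_j\big(A_j\mu A_j^*-\tfrac12\{A_j^*A_j,\mu\}\big)+\mathcal Z\mu,\tag{4.2}$$
*where $H_1=H_1^*$, $|H_1|_0\le C\eta$ and $\|\mathcal Z\|_{3\beta/2}\le C\eta^2$. It satisfies*
$$\|e^{t\mathcal M'}-\Pi\|_\diamond\le C\big(\|V_t-\Pi\|_\diamond+e^{-\theta t/5}\big),\tag{4.3}$$
$$\|V_t-e^{t\mathcal M'}\|_\diamond\le C\eta\big(\|e^{t\mathcal M'}-\Pi\|_\diamond+e^{-\theta t/5}\big).\tag{4.4}$$
*In particular, $\sup_{t\ge0}\|V_t-e^{t\mathcal M'}\|_\diamond\le C\eta$.*

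*Proof.* Put $\widetilde H=H_S+D$ and $\kappa_1=\bar\kappa-\beta/2$. Define the hermitian operators
$$\Xi=\rho_\lambda^{-1/2}(\mathcal G[b]\rho_\lambda)\rho_\lambda^{-1/2},\qquad K=\frac1\beta\int\frac{\pi}{2\cosh^2\pi t}\,\Delta^{it}\Xi\,dt.$$
A term $W\mu W'$ of $\mathcal G[b]$ contributes $(\Delta^{-1/2}W)(\Delta^{1/2}W')$ to $\Xi$. Thus (3.5) gives $|K|_{\kappa_1}\le Cm$.

We have
$$\int\frac{\pi e^{itx}}{2\cosh^2\pi t}\,dt=\frac{x}{2\sinh(x/2)}.$$
Comparing matrix elements in an eigenbasis of $\rho_\lambda$, we find $[K,\rho_\lambda]=[\widetilde H,\mathcal G[b]\rho_\lambda]$.

Let $\widetilde{\mathcal L}_S=-i[\widetilde H,\cdot\,]$, and set
$$\mathcal T=-[\widetilde{\mathcal L}_S,\mathcal G[b]]-i[K,\cdot\,],\qquad T=1+\lambda^2\mathcal T,\qquad \mathcal M'=T\mathcal MT^{-1}.$$
The map $\mathcal T$ is admissible, and $\|\mathcal T\|_{\kappa_1}\le Cm$. The commutator identity for $K$, together with $\widetilde{\mathcal L}_S\rho_\lambda=0$, shows that $\mathcal T\rho_\lambda=0$. Hence $T\rho_\lambda=\rho_\lambda$ and $\mathcal M'\rho_\lambda=0$.

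We now compute in the norm with index $\kappa_1-1=3\beta/2$. First,
$$\mathcal M'=\mathcal M+\lambda^2[\mathcal T,\mathcal M]T^{-1}=\mathcal L_S+\lambda^2\big(\mathcal R+[\mathcal T,\mathcal L_S]\big)+O(\eta^2).$$
Second, by (4.1) and $|D|_{\bar\kappa}\le C\eta$,
$$[\mathcal T,\mathcal L_S]=-\mathcal G[(\omega-\omega')^2b]-i[i\delta K,\cdot\,]+O(m\eta).$$
Now (3.1) gives (4.2), with $H_1=\lambda^2(H_{LS}+i\delta K)$.

Since $T$ and $S$ preserve the trace and $T\rho_\lambda=\rho_\lambda$, we have $T^{-1}\Pi TS=\Pi$. By Proposition 3,
$$V_t-\Pi=T^{-1}(e^{t\mathcal M'}-\Pi)TS+O(\eta e^{-\theta t/5}).$$
Both $T^{-1}$ and $TS$ are $1+O(\eta)$ in diamond norm. This proves (4.3) and (4.4). ∎

### 4.2 Restoring complete positivity

For hermitian $Y\in\mathcal A$, put $Y_t=\Delta^{it}Y$ and $P_t=\Delta^{1/2}Y_t$, and define
$$\mathcal D_Y\mu=-\int\frac{dt}{\cosh2\pi t}\,[Y_t,P_t\mu-\mu P_t^*].$$

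**Lemma 5.** *$\mathcal D_Y$ is a Lindblad generator with the single jump operator $\Delta^{1/4}Y$, and $\mathcal D_Y\rho_\lambda=0$. Moreover,*
$$\|\mathcal D_Y\|_0\le C|Y|_\beta^2,\qquad |\langle X,\mathcal D_Y^*X\rangle_{\rho_\lambda}|\le C|Y|_\beta^2\,\mathcal N(X)^2.$$

*Proof.* The map is admissible. It annihilates $\rho_\lambda$ because $P_t\rho_\lambda=\rho_\lambda P_t^*$.

Decompose $Y=\sum_xY^{(x)}$ with $\Delta Y^{(x)}=e^xY^{(x)}$, and use $\int e^{itx}\,dt/\cosh2\pi t=1/(2\cosh(x/4))$. The terms $P_t\mu Y_t+Y_t\mu P_t^*$ integrate to
$$\sum_{x,x'}\frac{e^{x/2}+e^{-x'/2}}{2\cosh((x+x')/4)}\,Y^{(x)}\mu Y^{(x')}=(\Delta^{1/4}Y)\mu(\Delta^{1/4}Y)^*.$$
The remaining terms have the form $-F\mu-\mu F^*$. So $\mathcal D_Y$ is a Lindblad generator with the stated jump operator.

The dual map is
$$\mathcal D_Y^*X=\int\frac{dt}{\cosh2\pi t}\big([Y_t,X]P_t-P_t^*[Y_t,X]\big).$$
Using $P_t\rho_\lambda=\rho_\lambda P_t^*$ again, we get
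$$\langle X,\mathcal D_Y^*X\rangle_{\rho_\lambda}=-\int\frac{dt}{\cosh2\pi t}\,\langle[P_t,X],[Y_t,X]\rangle_{\rho_\lambda}.$$
By (3.5), $|Y_t|_0+|P_t|_0\le Ce^{|t|}|Y|_\beta$. The two bounds follow from the definition of ${\rm Lip}$, from $\rho_\lambda\le2\rho_0$, and from the integrability of $e^{2|t|}/\cosh2\pi t$. ∎

Write $\mathcal Z\mu=\sum_iW_i\mu W_i'^*$, with $|W_i|_{3\beta/2}=|W_i'|_{3\beta/2}$ and $\sum_i|W_i|_{3\beta/2}^2\le C\eta^2$. Since $\mathcal Z$ preserves hermiticity,
$$\mathcal Z\mu=\sum_i\big(Z_i^+\mu Z_i^{+*}-Z_i^-\mu Z_i^{-*}\big),\qquad Z_i^\pm=\tfrac12(W_i\pm W_i').$$
Decompose $\Delta^{-1/4}Z_i^-=Y_i'+\mathrm iY_i''$ into hermitian parts. Then $\sum_i(|Y_i'|_\beta^2+|Y_i''|_\beta^2)\le C\eta^2$ by (3.5). Set
$$\mathcal D=2\sum_i(\mathcal D_{Y_i'}+\mathcal D_{Y_i''}),\qquad \mathcal L_z=\mathcal M'+z\mathcal D,\qquad \mathcal L=\mathcal L_1.$$

With $J'=\Delta^{1/4}Y_i'$ and $J''=\Delta^{1/4}Y_i''$, we have $Z_i^-=J'+\mathrm iJ''$. Hence
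$$2J'\mu J'^*+2J''\mu J''^*-Z_i^-\mu Z_i^{-*}=(J'-\mathrm iJ'')\mu(J'-\mathrm iJ'')^*.$$
So for real $z\ge1$, the map $\mathcal L_z$ is a Lindblad generator, and its jump operators include the $\lambda A_j$. For all complex $z$ we have $\mathcal L_z\rho_\lambda=0$. Lemma 5 gives
$$\|\mathcal D\|_0\le C\eta^2,\qquad |\langle X,\mathcal D^*X\rangle_{\rho_\lambda}|\le C\eta^2\mathcal N(X)^2.\tag{4.5}$$

### 4.3 Stability for complex noise strength

**Proposition 6.** *There is a constant $c_1>0$ such that, with $R=c_1/(m^2\lambda^2)$ and $m|\lambda|\le c$,*
$$\|e^{t\mathcal L_z^*}X\|_{\rho_\lambda}\le C\|X\|_{\rho_\lambda}\qquad\text{for all }t\ge0\text{ and }|z-1|\le R.\tag{4.6}$$

*Proof.* Let $X=X_t$ solve $\dot X=\mathcal L_z^*X$. If $J_\nu$ are the jump operators of $\mathcal L$, then
$$\mathcal L^*(X^*X)-X^*\mathcal L^*X-(\mathcal L^*X^*)X=\sum_\nu[J_\nu,X]^*[J_\nu,X].$$
Take the expectation in the stationary state $\rho_\lambda$, and keep only the jump operators $\lambda A_j$. With $\rho_\lambda\ge\frac12\rho_0$ and (4.5), we obtain
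$$\frac d{dt}\|X\|_{\rho_\lambda}^2\le-\tfrac12\lambda^2F(0,X)+Cc_1\lambda^2\mathcal N(X)^2.\tag{4.7}$$

The dissipation controls only $F(0,X)$. To recover $\mathcal N(X)^2$, put
$$Q(X)=\int\psi(s)F(s,X)\,ds,\qquad \psi(s)=\tfrac12\,{\rm sgn}(s)(1+|s|)^{-3}.$$
The function $\psi$ jumps by one at the origin and has derivative $-w$ elsewhere. Since $F(s,X(t))=F(s-t,X)$, integration by parts shows that $\mathcal L_S^*$ contributes $F(0,X)-\mathcal N(X)^2$ to $dQ/dt$.

Let $\mathcal Y_z=\mathcal L_z-\mathcal L_S$. It satisfies $\mathcal Y_z^*\mathbb 1=0$. For $c_1\le1$ we have $R\eta^2\le\eta$, so $\|\mathcal Y_z\|_0\le C\eta$. By (3.3), the contribution of $\mathcal Y_z^*$ to $dQ/dt$ is at most
$$C\sum_j\int|\psi(s)|\,\|[A_j(s),X]\|_{\rho_0}\,ds\;\|\mathcal Y_z^*X\|_{\rho_0}\le C\sqrt m\,\eta\Big(\int\frac{\psi^2}{w}\Big)^{1/2}\mathcal N(X)^2.$$
The last integral is finite.

Define $\mathcal E(X)=\|X\|_{\rho_\lambda}^2+\frac12\lambda^2Q(X)$. When we add the two derivatives, the terms $F(0,X)$ cancel. Choose first $c_1$ and then $c$ small. Since $\sqrt m\,\eta\le c^2$,
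$$\frac{d}{dt}\mathcal E(X)\le-\tfrac12\lambda^2\big(1-Cc_1-C\sqrt m\,\eta\big)\mathcal N(X)^2\le-\tfrac14\lambda^2\mathcal N(X)^2.\tag{4.8}$$
Finally, $\lambda^2|Q(X)|\le C\eta\|X\|_{\rho_\lambda}^2$. So $\mathcal E$ is equivalent to $\|\cdot\|_{\rho_\lambda}^2$, and (4.6) follows. ∎

We decrease $c$ further so that $R\ge2$.

### 4.4 Proof of (2.1) and (2.2)

The next lemma is a form of the classical two-constants theorem.

**Lemma 7.** *Let $f$ be an entire function with values in a finite dimensional normed space, and let $\Lambda\ge1$. Suppose that $\|f(z)\|\le e^\Lambda$ for $|z-1|\le R$, and that $\|f(z)\|\le1$ for $z\in[1,1+R]$. If $R\ge\Lambda^2$, then*
$$\|f(0)-f(1)\|\le9\Lambda^2/R.$$

*Proof.* The function $u(\xi)=\log\|f(1+R\xi^2)\|$ is even and subharmonic. It is at most $0$ on $[-1,1]$ and at most $\Lambda$ on the unit disc. In the upper half disc, the maximum principle gives
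$$u(\xi)\le\frac{2\Lambda}\pi\arg\frac{1+\xi}{1-\xi}\le\frac{4\Lambda}{\pi}\arctan|\xi|\le2\Lambda|\xi|.$$
Thus $\|f(z)\|\le e^2$ for $|z-1|\le R/\Lambda^2$. Apply the Schwarz lemma to $f-f(1)$ on this disc, and use $e^2+1<9$. ∎

Fix $t\ge0$ and a density matrix $\mu$, and let $f(z)=e^{t\mathcal L_z}\mu$, with the trace norm. For real $z\ge1$ we have $\|f(z)\|_1=1$. For $|z-1|\le R$, (4.6) gives
$$|{\rm tr}(Xf(z))|\le\|e^{t\mathcal L_z^*}X\|_{\rho_0}\,\|\rho_0^{-1/2}\mu\|_2\le C\|X\|\,e^{D_2(\mu)/2}.$$
So we may take $\Lambda=C(1+D_2(\mu))$. If $R\ge\Lambda^2$, Lemma 7 and Proposition 4 yield
$$\|V_t\mu-e^{t\mathcal L}\mu\|_1\le C\eta+9\Lambda^2/R\le Cm^2\lambda^2(1+D_2(\mu))^2.$$
If $R<\Lambda^2$, the same bound follows from the trivial bound $2$. This proves (2.2).

For (2.1), take $f(z)=e^{t\mathcal L_z}$ with the diamond norm. We use three facts:

- $\|X\|\le\|\rho_0^{-1}\|^{1/2}\|X\|_{\rho_0}$;
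- $N\le\|\rho_0^{-1}\|$;
- the diamond norm of a map on $N\times N$ matrices is at most $N$ times its induced trace norm.

By (4.6), they give $\|f(z)\|_\diamond\le Ce^{2\ell}$ for $|z-1|\le R$. Also $\|f(z)\|_\diamond=1$ for real $z\ge1$. The same argument with $\Lambda=C\ell$ proves (2.1). ∎

### 4.5 Proof of (2.3) and (2.5)

**Part (a).** If $\mathcal N(X)=0$, then $X$ commutes with all $A_j(s)$, hence with all $G_j(s)$, so $X$ is a scalar. In finite dimension there is therefore a $\gamma\in(0,1]$ with
$$\mathcal N(X)^2\ge\gamma\min_{\zeta\in\mathbb C}\|X-\zeta\|_{\rho_0}^2.$$
If ${\rm tr}(\rho_\lambda X)=0$, this gives $\mathcal N(X)^2\ge\frac\gamma2\|X\|_{\rho_\lambda}^2$. That condition is preserved by $e^{t\mathcal L_z^*}$, so (4.8) implies exponential decay of $\mathcal E$. Converting norms as in Section 4.4, we obtain
$$\|e^{t\mathcal L_z}-\Pi\|_\diamond\le Ce^{2\ell-c\gamma\lambda^2t},\qquad |z-1|\le R.$$
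By the Schwarz lemma, $\|e^{t\mathcal M'}-e^{t\mathcal L}\|_\diamond$ is at most $C/R$ times this bound. Adding (4.4) proves (2.3).

**Part (b).** Constants may now depend on the system. Let $\Sigma$ be the finite set of Bohr frequencies of $H_S$. Choose $a=\sqrt h$ on $\Sigma$. Define $b$ on $\Sigma\times\Sigma$ by (3.1) off the diagonal and by $0$ on it, and extend both functions smoothly.

Omit the ${\rm Lip}$ terms from $|W|$, so that $\mathcal A$ is the full matrix algebra. Positivity of $h$ was used in Sections 3 and 4.1 only to obtain (3.1) and to bound ${\rm Lip}(G_j)$. Hence Lemma 2 and Propositions 3 and 4 remain valid.

The Choi matrix of $\mathcal Z$ is hermitian and $O(\lambda^4)$. The Choi matrix of $\Pi$ is $\rho_\lambda\otimes\mathbb 1\ge\frac12\rho_0\otimes\mathbb 1$. So $\mathcal Z+C_1\lambda^4\Pi$ is completely positive for $C_1$ large. By (4.2),
$$\mathcal L=\mathcal M'+C_1\lambda^4(\Pi-1)$$
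is a Lindblad generator, and $\mathcal L\rho_\lambda=0$.

Since $\Pi\mathcal M'=\mathcal M'\Pi=0$,
$$e^{t\mathcal L}-\Pi=e^{-C_1\lambda^4t}\,(e^{t\mathcal M'}-\Pi).$$
By (2.4) and (4.3), $\|e^{t\mathcal M'}-\Pi\|_\diamond\le Ce^{-\gamma(\lambda)t}$. Thus
$$\|e^{t\mathcal L}-e^{t\mathcal M'}\|_\diamond\le C\lambda^4t\,e^{-\gamma(\lambda)t}.$$
Adding (4.4) proves (2.5). ∎

## 5. Conclusion

For couplings of bounded bandwidth, a single Lindblad equation describes the reduced dynamics at all times as soon as $m|\lambda|\ell$ is small. The relaxation time plays no role, and the exact reduced equilibrium state is stationary. For the many-body examples of Section 2.2, an inverse polynomial coupling strength therefore suffices, however slowly the system relaxes. It remains open whether $\ell^2$ can be replaced by $\ell$, and whether similar bounds hold for general local Hamiltonians.

## Appendix A. The order $\lambda^2$ is optimal

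Fix a system in which some $G_j$ is not a scalar, and suppose $g\ne0$. For $0\le t\le1$, the Dyson series gives
$$V_{2t}-V_t^2=-\lambda^2t^2C_\beta(0)\sum_j[G_j,[G_j,\cdot\,]]+O(\lambda^2t^3)+O(\lambda^4).$$
The sum of double commutators is a nonzero map. For a small fixed $t$ and small $\lambda$, the left side therefore has norm at least a system dependent multiple of $\lambda^2$.

If a CPT semigroup is within $\varepsilon$ of $V_t$ at all times, then $\|V_{2t}-V_t^2\|_\diamond\le3\varepsilon$. So no such semigroup, even with a $\lambda$-dependent generator, has all-time error $o(\lambda^2)$.

## References

1. M. Merkli, *Quantum Markovian master equations: resonance theory shows validity for all time scales*, arXiv:1908.01984.
2. E. B. Davies, *Markovian master equations*, Commun. Math. Phys. 39 (1974) 91.
3. M. Merkli, *Dynamics of open quantum systems II, Markovian approximation*, arXiv:2105.00023.
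4. M. Könenberg, M. Merkli, *Completely positive dynamical semigroups and quantum resonance theory*, Lett. Math. Phys. 107 (2017) 1215, and its correction (2019).
5. A. S. Trushechkin, M. Merkli, J. D. Cresser, J. Anders, *Open quantum system dynamics and the mean force Gibbs state*, arXiv:2110.01671.
6. F. Nathan, M. S. Rudner, *Universal Lindblad equation for open quantum systems*, Phys. Rev. B 102 (2020) 115109.
7. E. Mozgunov, D. Lidar, *Completely positive master equation for arbitrary driving and small level spacing*, arXiv:1908.01095.
8. M. Scandi, Á. M. Alhambra, *Thermalization in open many-body systems and KMS detailed balance*, arXiv:2505.20064.
9. J. Agerskov, F. Nathan, *Markovian quantum master equations are exponentially accurate in the weak coupling regime*, arXiv:2603.04504.
10. O. Szehr, M. M. Wolf, *Perturbation bounds for quantum Markov processes and their fixed points*, arXiv:1210.1171.
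11. T. Ikeuchi, T. Mori, *Time-uniform error bound for temporal coarse graining in Markovian open quantum systems*, arXiv:2604.21366.
12. J.-H. Pei, J.-F. Chen, *A nonsecular quantum master equation with detailed balance and second-order error bound*, arXiv:2611.24911.
13. W. De Roeck, A. Kupiainen, *'Return to equilibrium' for weakly coupled quantum systems: a simple polymer expansion*, Commun. Math. Phys. 305 (2011) 797.
14. K. Nestmann, V. Bruch, M. R. Wegewijs, *How quantum evolution with memory is generated in a time-local way*, Phys. Rev. X 11 (2021) 021041.
15. Y. M. Park, *Remarks on the structure of Dirichlet forms on standard forms of von Neumann algebras*, arXiv:math-ph/0401001.
16. M. Vernooij, M. Wirth, *Derivations and KMS-symmetric quantum Markov semigroups*, arXiv:2303.15949.
17. C.-F. Chen, C. Rouzé, *Quantum Gibbs states are locally Markovian*, arXiv:2504.02208.
18. C. Villani, *Hypocoercivity*, Mem. Amer. Math. Soc. 202 (2009).
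19. V. Bach, J. Fröhlich, I. M. Sigal, *Return to equilibrium*, J. Math. Phys. 41 (2000) 3985.
20. J. Dereziński, V. Jakšić, C.-A. Pillet, *Perturbation theory of W\*-dynamics, Liouvilleans and KMS-states*, Rev. Math. Phys. 15 (2003) 447.
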